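\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\buil}{\mathscr{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\textrm{c-}\mathrm{Ind}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Vc}{V_{\mathrm{c}}}
\newcommand{\Vnc}{V_{\mathrm{nc}}}

\begin{document}

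\title[Atypical representations via farthest points]{Atypical representations via farthest points in Bruhat--Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an essentially tame supercuspidal representation of a connected reductive $p$-adic group. Latham and Nevins gave two conditions under which a component of the restriction of $\pi$ to a maximal compact subgroup also occurs outside the inertial class of $\pi$. We give short proofs of both theorems, under weaker hypotheses and for arbitrary compact open subgroups. The first is proved by maximizing a distance in the building, without the theory of covers. The second is proved by comparing the supports of two vectors.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{type} for a supercuspidal representation $\pi$ of a reductive $p$-adic group $G$ is an irreducible representation of a compact open subgroup which occurs in the unramified twists of $\pi$ and in no other irreducible representation of $G$ \cite{BK98}. When $\pi$ is essentially tame, J.K.~Yu's construction \cite{Yu01} supplies a type $(J,\lambda)$. The problem of the \emph{unicity of types} asks whether every type on a maximal compact subgroup comes from this one by conjugation and induction. It was settled for $\mathrm{GL}_n$ in \cite{Pas05}, in depth zero in \cite{Lat17}, and for many toral representations in \cite{LN19}. For general essentially tame $\pi$, P.~Latham and M.~Nevins \cite{LN21} proved two theorems, each of which shows that a large family of components of $\pi$ contains no types. Our purpose is to give simpler proofs of both. Statement numbers in \cite{LN21}, and our comparisons with it, refer to the arXiv version of September 2019.

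The datum defining $\pi$ provides twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$, a vertex $x$ of the building of $G^0$, real numbers $0<s_0<\dots<s_{d-1}$, and subgroups $H_+\subseteq J_+\subseteq J_0\subseteq J$. The quotient $\sG_x=J_0/J_+$ is a finite reductive group. The group $H_+$ is filtered by the subgroups $H_t=H_+\cap G_{x,t}$, and acts in $\lambda$ by the \emph{simple character} $\theta$. The representations studied in \cite{LN21} are the irreducible components $\tau$ of the \emph{Mackey components} $\Ind_{J\cap K}^K\lambda$, for $K$ maximal compact. We retain just one of their properties:
\begin{equation}\label{eq:standing}
\begin{gathered}
\text{$\tau$ is an irreducible representation of a compact open subgroup $K$,}\\
\text{and $\tau|_{K\cap H_+}$ contains $\theta|_{K\cap H_+}$.}
\end{gathered}
\end{equation}

\begin{maintheorem}[see Sections~\ref{sec:noncusp} and~\ref{sec:tame}]\label{thm:one}
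Let $(K,\tau)$ satisfy \eqref{eq:standing}. Suppose that the image of $K\cap J_0$ in $\sG_x$ meets the unipotent radical of some proper parabolic subgroup trivially. Then $\tau$ occurs in an irreducible representation of $G$ which is non-cuspidal and essentially tame.
\end{maintheorem}

\begin{maintheorem}[see Section~\ref{sec:central}]\label{thm:two}
Let $(K,\tau)$ satisfy \eqref{eq:standing}, and let $Z^i$ be the centre of $G^i$. Suppose that $Z^i\cap H_+\not\subseteq H_{s_i+}K$ for some $0\le i<d$. Then $\tau$ occurs in an irreducible representation of $G$ which does not contain $\theta$.
\end{maintheorem}

These imply the two main theorems of \cite{LN21} in their full forms, Theorems~7.1 and~9.2 of that paper; see Corollary~\ref{cor:LN}.

Both proofs take place inside $V=\cInd_K^G\tau$. For Theorem~\ref{thm:one}, Latham and Nevins move from $x$ into an opposite facet, an idea which goes back to \cite{Lat17} and which we keep. They then build a Kim--Yu datum for each component of a depth-zero representation, compare Heisenberg--Weil representations at two points, and appeal to theorems of Kim--Yu and Blondel on covers. Our observation is that the move can be made with the character $\theta$ alone, and that it can then be \emph{repeated}, each time going farther from a fixed point of $K$. Compactness of supercuspidal matrix coefficients would force there to be a farthest position, which is absurd. Thus non-cuspidality requires neither covers nor the Weil representation. The latter appears only in Section~\ref{sec:tame}, because it is part of the definition of ``essentially tame''.

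For Theorem~\ref{thm:two}, the argument of \cite{LN21}, which extends those of \cite{Pas05,LN19}, perturbs $\theta$ and carries the two characters through an intertwining argument of Yu. We apply Yu's argument to $\theta$ only. It shows that $Z^i\cap H_+$ acts by scalars on a certain eigenspace of any irreducible representation containing $\theta$. In $V$ this is visibly false, since the group moves the support of an eigenvector.

The compact support of supercuspidal vectors on the building is a theme of \cite{SS97}, exploited for trees in \cite{Wei19,JW26}. Yu's groups at a varying base point are used in \cite{KY17} and \cite{DF26}. Other borrowed arguments are credited where they occur.

Sections~\ref{sec:notation} and~\ref{sec:BT} fix notation and state the standard results we need. Section~\ref{sec:Yu} treats Yu's characters, and Section~\ref{sec:mackey} the representation $V$. The two theorems are proved in Sections~\ref{sec:noncusp}--\ref{sec:central}, and Section~\ref{sec:LN} deduces the statements of \cite{LN21}.

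\section{Notation}\label{sec:notation}

Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive group, with centre $Z$. Representations are smooth and complex. We put ${}^gK=gKg^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. If $\chi$ is a character of a compact open subgroup, then $e_\chi$ is the idempotent in the Hecke algebra of $G$ which projects each representation onto its $\chi$-eigenspace. We use three general facts.
\begin{enumerate}
\item[(R1)] Every representation $V$ of $G$ is a direct sum $\Vc\oplus\Vnc$, where $\Vc$ is supercuspidal and no irreducible subquotient of $\Vnc$ is supercuspidal \cite[VI.3]{Ren10}.
\item[(R2)] If $\xi\in\Vc$ and $K'$ is a compact open subgroup, then the set of $g\in G$ such that $g\xi$ has non-zero projection onto the $K'$-fixed vectors is compact modulo $Z$ \cite[VI.2.1]{Ren10}.
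\item[(R3)] A non-zero element of the Hecke algebra acts by a non-zero operator in some irreducible representation \cite[2.20]{BZ76}.
\end{enumerate}

Fix a cuspidal datum $(\vec G,x,\sigma,\vec r,\vec\phi)$ as in \cite{Yu01} or \cite[Definition~5.2]{LN21}. Thus $G^0\subsetneq\dots\subsetneq G^d=G$ is a tamely ramified twisted Levi sequence with $Z^0/Z$ anisotropic, and $x$ is a vertex of the building of $G^0$. Each $\phi^i$ is a character of $G^i$, which for $i<d$ is $G^{i+1}$-generic of depth $r_i$, where $0<r_0<\dots<r_{d-1}$. Set $s_i=r_i/2$ and $s_{-1}=0$. As Yu's construction requires, $p$ is odd if $d>0$. The depth-zero representation $\sigma$ will play no role.

\section{Bruhat--Tits theory}\label{sec:BT}

Let $\buil$ be the reduced building of $G$, a complete CAT(0) space on which $G/Z$ acts by isometries. Every compact subgroup of $G$ fixes a point of $\buil$. Since $Z^0/Z$ is anisotropic, the reduced building $\buil^0$ of $G^0$ is a closed convex subset of $\buil$, and $G^0$ acts cocompactly on it. We write $G^i_{u,t}$ for the Moy--Prasad subgroups, and set $\sG_u=G^0_{u,0}/G^0_{u,0+}$ for $u\in\buil^0$. The phrase ``for $v$ near $u$'' means ``for all $v$ in some neighbourhood of $u$ in $\buil^0$''. The local structure of the building \cite[\S3]{Tit79}, \cite{MP96} gives the following.
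\begin{enumerate}
\item[(B1)] The group $G_{u,0+}$ fixes a neighbourhood of $u$ in $\buil$ pointwise.
\item[(B2)] For $v$ near $u$, the stabilizer of $v$ in $G^0_{u,0}$ is $G^0_{v,0}$. Its image $\sP_v$ in $\sG_u$ is a parabolic subgroup with unipotent radical $\sN_v=G^0_{v,0+}/G^0_{u,0+}$. Every parabolic subgroup arises in this way, and $\sP_v$ is proper exactly when the facet of $v$ in $\buil^0$ has larger dimension than that of $u$. If $q$ is also near $u$, and $u$ is interior to the segment $[q,v]$, then $\sP_q$ and $\sP_v$ are opposite, so that $\sP_q\cap\sN_v=1$.
\end{enumerate}
Let $\proj\colon\buil\to\buil^0$ be the nearest point map. It is continuous and $G^0$-equivariant. The angle $\angle_u(w,b)$ depends only on the germs at $u$ of $[u,w]$ and $[u,b]$, and satisfies the triangle inequality. We also need the following \cite[II.1, II.2.4]{BH99}.
\begin{enumerate}
\item[(B3)] Let $u,b\in\buil^0$ and $w\in\buil$, with $b,w\neq u$. If $\proj(w)=u$, then $\angle_u(w,b)\ge\pi/2$. If $\angle_u(w,b)\ge\pi/2$, then $\dist(b,w)>\dist(u,w)$.
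\end{enumerate}

\section{Yu's characters}\label{sec:Yu}

The genericity of $\phi^i$ does not depend on the base point, so Yu's groups and characters can be formed at every $u\in\buil^0$ \cite[6.1]{KY17}. We recall them from \cite[\S\S2--4]{Yu01} and \cite[\S3]{HM08}.

Each apartment of $\buil^0$ lies in the apartment over $E$ of a maximal torus $T$ of $G^0$ split by a tame Galois extension $E/F$. Let $\Phi^i$ be the set of roots of $T$ in $G^i$. For $u$ in this apartment, $(G^i,G^k)_{u,(a,b)}$ denotes the intersection with $G$ of the group generated by $T(E)_a$, the $U_\alpha(E)_{u,a}$ with $\alpha\in\Phi^i$, and the $U_\beta(E)_{u,b}$ with $\beta\in\Phi^k\setminus\Phi^i$. For $0\le i<d$, put
\begin{gather*}
\cJ^{i+1}(u)=(G^i,G^{i+1})_{u,(r_i,s_i)},\qquad
\cJ^{i+1}_+(u)=(G^i,G^{i+1})_{u,(r_i,s_i+)},\\
\cR^i(u)=(G^i,G)_{u,(r_i+,s_i+)}.
\end{gather*}
The groups of main interest are $J_0(u)=G^0_{u,0}J_+(u)$ and
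\begin{align*}
J_+(u)&=G^0_{u,0+}G^1_{u,s_0}\cdots G^d_{u,s_{d-1}}=G^0_{u,0+}\cJ^1(u)\cdots\cJ^d(u),\\
H_+(u)&=G^0_{u,0+}G^1_{u,s_0+}\cdots G^d_{u,s_{d-1}+}=G^0_{u,0+}\cJ^1_+(u)\cdots\cJ^d_+(u).
\end{align*}
We have $J_+(u)\subseteq G_{u,0+}$ and $J_0(u)/J_+(u)=\sG_u$. For a subgroup $L$ of $G$, let
\[
\sA(u,L)=\text{the image of $L\cap J_0(u)$ in $\sG_u$}.
\]
This does not change when $L$ is conjugated by an element of $J_+(u)$.

For $i<d$, let $\hat\phi^i_u$ be the character of $G^i_{u,0+}G_{u,s_i+}=G^i_{u,0+}\cR^i(u)$ which equals $\phi^i$ on $G^i_{u,0+}$ and is trivial on $\cR^i(u)$. Let $\hat\phi^d_u=\phi^d$. Define
\[
\theta_u=\prod_{i=0}^d\hat\phi^i_u\big|_{H_+(u)},\qquad e_u=e_{\theta_u}.
\]
Then $he_uh^{-1}=e_{hu}$ for $h\in G^0$. Since $\cJ^{i+1}_+(u)\subseteq\cR^k(u)$ for $k<i$, we have
\begin{equation}\label{eq:theta}
\theta_u=\hat\phi^i_u\cdot\phi^{i+1}\cdots\phi^d\quad\text{on }\cJ^{i+1}_+(u),
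\end{equation}
where $\phi^{i+1}\cdots\phi^d$ is a character of the whole of $G^{i+1}$. At $u=x$ we omit the point, and recover the objects $J_0$, $J_+$, $H_+$ and $\theta$ of the introduction. We quote two consequences of genericity.
\begin{enumerate}
\item[(Y1)] The group $\cW^{i+1}(u)=\cJ^{i+1}(u)/\cJ^{i+1}_+(u)$ is abelian, and $\hat\phi^i_u([a,b])$ defines a non-degenerate pairing on it \cite[Lemma~11.1]{Yu01}.
\item[(Y2)] An element of $G^{i+1}$ which intertwines $\hat\phi^i|_{\cJ^{i+1}_+}$ lies in $\cJ^{i+1}G^i\cJ^{i+1}$ \cite[Theorem~9.4]{Yu01}.
\end{enumerate}
The next two lemmas are well known.

\begin{lemma}\label{lem:near}
For $v$ near $u$, we have $H_+(u)\subseteq H_+(v)\subseteq J_0(u)$, and the image of $H_+(v)$ in $\sG_u$ is $\sN_v$. Moreover $\hat\phi^i_v$ extends $\hat\phi^i_u$ for every $i$. Hence $\theta_v$ extends $\theta_u$, and $e_v=e_ve_u$.
\end{lemma}

\begin{proof}
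Finitely many apartments through $u$ cover a neighbourhood of $u$, so we may work in one of them. Given $a\in\mathbb R$, for $v$ near $u$ every affine root $\psi$ over $E$ satisfies
\[
\psi(u)>a\ \Rightarrow\ \psi(v)>a\qquad\text{and}\qquad\psi(v)\ge a\ \Rightarrow\ \psi(u)\ge a.
\]
So in passing from $u$ to $v$, the groups $G^i_{u,a+}$ and $\cR^i(u)$ can only grow, while $G^i_{u,a}$ and $\cJ^i(u)$ can only shrink. This gives the inclusions, and shows that every factor of $H_+(v)$ other than $G^0_{v,0+}$ lies in $J_+(u)$. Finally, $\hat\phi^i_u$ and $\hat\phi^i_v$ both equal $\phi^i$ on $G^i_{u,0+}$, and both are trivial on $\cR^i(u)$.
\end{proof}

\begin{lemma}\label{lem:heis}
The group $J_+(u)$ normalizes $H_+(u)$ and fixes $\theta_u$. The quotient $J_+(u)/H_+(u)$ is abelian, and $\theta_u([a,b])$ is a non-degenerate pairing on it. If $L$ is a group with $H_+(u)\subseteq L\subseteq J_+(u)$, then any two characters of $L$ extending $\theta_u$ are conjugate under $J_+(u)$.
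\end{lemma}

\begin{proof}
The commutator relations for root groups give
\[
[G^i_{u,0+},\cJ^{i+1}(u)]\subseteq\cJ^{i+1}_+(u)\cap\cR^i(u).
\]
By \eqref{eq:theta}, $\theta_u$ and $\hat\phi^i_u$ agree on $[G^{i+1},G^{i+1}]\cap\cJ^{i+1}_+(u)$. Hence commutators between distinct factors $G^0_{u,0+},\cJ^1(u),\dots,\cJ^d(u)$ lie in $\ker\theta_u$, while on $\cJ^{i+1}(u)$ the pairing $\theta_u([a,b])$ is that of (Y1). In particular, each factor of $J_+(u)$ commutes with each factor of $H_+(u)$ modulo $\ker\theta_u$, which proves the first assertion. It also follows that $J_+(u)/H_+(u)$ is the orthogonal sum of the $\cW^{i+1}(u)$, which proves the second. Two extensions of $\theta_u$ to $L$ differ by a character of $L/H_+(u)$. By non-degeneracy this character is $l\mapsto\theta_u([j,l])$ for some $j\in J_+(u)$, which proves the third.
\end{proof}

\section{Mackey theory}\label{sec:mackey}

From now on $(K,\tau)$ satisfies \eqref{eq:standing}. Let $W$ be the space of $\tau$, and write
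\[
V=\cInd_K^G\tau=\bigoplus_{g\in G/K}gW.
\]

\begin{lemma}\label{lem:mackey}
Let $\chi$ be a character of a compact open subgroup $Q$, and let $g\in G$. Then $e_\chi gW\ne0$ if and only if $gW$ contains the restriction of $\chi$ to $Q\cap{}^gK$.
\end{lemma}

\begin{proof}
Call this restriction $\chi'$. Then $e_\chi=e_\chi e_{\chi'}$, and for $\xi\in gW$ the component of $e_\chi\xi$ in $gW$ is $[Q:Q\cap{}^gK]^{-1}e_{\chi'}\xi$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Each non-zero vector of $V$ has non-zero image in some irreducible quotient of $V$. Every such quotient contains $\tau$.
\end{lemma}

\begin{proof}
As $\tau$ embeds in the regular representation of $K$, we can embed $V$ in the Hecke algebra, with $G$ acting by left translation. Given $0\ne f\in V$, (R3) provides an irreducible $\pi'$ and a vector $\xi$ with $\pi'(f)\xi\ne0$. The map $f'\mapsto\pi'(f')\xi$ is the required quotient map. It is non-zero on $W$, since $W$ generates $V$.
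\end{proof}

\section{Components occurring in non-cuspidal representations}\label{sec:noncusp}

This section proves all of Theorem~\ref{thm:one} except the words ``essentially tame''.

\begin{theorem}\label{thm:noncusp}
Suppose that $\sA(x,K)$ meets the unipotent radical of some proper parabolic subgroup of $\sG_x$ trivially. Then some irreducible non-cuspidal representation of $G$ contains both $\tau$ and one of the characters $\theta_u$, $u\in\buil^0$.
\end{theorem}

We study the set
\[
\cS=\{(u,g)\in\buil^0\times G\mid e_ugW\neq0\}.
\]
It is stable under the diagonal action of $G^0$, and it contains $(x,1)$ by \eqref{eq:standing} and Lemma~\ref{lem:mackey}. The first lemma says when we can take a step within $\cS$.

\begin{lemma}\label{lem:step}
Let $(u,g)\in\cS$, and let $v$ be near $u$ with $\sA(u,{}^gK)\cap\sN_v=1$. Then there is a $j\in J_+(u)$ such that $(v,jg)$ and $(u,jg)$ both lie in $\cS$.
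\end{lemma}

\begin{proof}
Put $L=H_+(v)\cap J_+(u)$ and $\chi=\theta_v|_L$. By Lemma~\ref{lem:near}, $\chi$ extends $\theta_u$. As $L/H_+(u)$ is abelian, $e_u$ is the sum of the idempotents attached to the characters of $L$ extending $\theta_u$. By Lemma~\ref{lem:heis}, each of these has the form $j^{-1}e_\chi j$ with $j\in J_+(u)$. Hence $e_\chi jgW\ne0$ for some such $j$.

The image of $H_+(v)\cap{}^{jg}K$ in $\sG_u$ lies in $\sN_v\cap\sA(u,{}^{jg}K)=\sN_v\cap\sA(u,{}^gK)=1$. Therefore
\[
H_+(v)\cap{}^{jg}K=L\cap{}^{jg}K.
\]
Lemma~\ref{lem:mackey}, applied first to $\chi$ and then to $\theta_v$, now gives $e_vjgW\ne0$. Since $e_v=e_ve_u$, we also have $e_ujgW\ne0$.
\end{proof}

The second lemma provides a step which increases distance. Its use of the projection to find a parabolic subgroup is taken from \cite[\S8]{LN21}.

\begin{lemma}\label{lem:away}
Let $L$ be a subgroup of $G$ fixing $w\in\buil$, and let $u\in\buil^0$ with $u\ne\proj(w)$. Then there are points $v\in\buil^0$, arbitrarily near $u$, such that
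\[
\sA(u,L)\cap\sN_v=1\qquad\text{and}\qquad\dist(v,w)>\dist(u,w).
\]
\end{lemma}

\begin{proof}
Choose $w'\in(u,w]$ so close to $u$ that $G_{u,0+}$ fixes $w'$ and (B2) applies to $q=\proj(w')$. By the second part of (B3), the angle $\angle_u(w',\proj(w))=\angle_u(w,\proj(w))$ is less than $\pi/2$. So $q\ne u$, by the first part. By the second part again, $\angle_u(w,q)=\angle_u(w',q)<\pi/2$. Prolong $[q,u]$ slightly beyond $u$, within an apartment of $\buil^0$, to a point $v$. Then $\angle_u(w,v)\ge\pi-\angle_u(w,q)>\pi/2$, and so $\dist(v,w)>\dist(u,w)$.

Write an element of $L\cap J_0(u)$ as $hj$, with $h\in G^0_{u,0}$ and $j\in J_+(u)$. It fixes $u$ and $w$, hence $w'$. As $j$ fixes $w'$, so does $h$. Therefore $h$ fixes $\proj(w')=q$. Thus $\sA(u,L)\subseteq\sP_q$, and $\sP_q\cap\sN_v=1$ by (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncusp}]
It suffices to show that $e_u\Vnc\ne0$ for some $u$. Indeed, by Lemma~\ref{lem:quotient} a non-zero vector of this space survives in an irreducible quotient of $V$. That quotient contains $\tau$ and $\theta_u$, and it is non-cuspidal because it is also a quotient of $\Vnc$. Assume then that $e_u\Vnc=0$ for all $u\in\buil^0$.

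Let $z\in\buil$ be a point fixed by $K$, and put
\[
\cS'=\{(u,g)\in\cS\mid u\ne\proj(gz)\}.
\]
By hypothesis and (B2), Lemma~\ref{lem:step} applies to $(x,1)$ and some $v\neq x$. It gives two pairs $(x,j),(v,j)\in\cS$, at least one of which lies in $\cS'$. So $\cS'$ is not empty.

We claim that $\dist(u,gz)$ attains a maximum on $\cS'$. By $G^0$-invariance, we may confine $u$ to a compact set $\Omega$ with $G^0\Omega=\buil^0$. By Lemma~\ref{lem:near} and compactness, a single compact open subgroup $K'$ lies in $\ker\theta_u$ for all $u\in\Omega$. By our assumption, $e_ugW=e_ugW_{\mathrm c}$, where $W_{\mathrm c}$ is the finite-dimensional projection of $W$ to $\Vc$. The point $gz$ and the set
\[
\Omega_g=\{u\in\Omega\mid(u,g)\in\cS\}
\]
depend only on the coset $gZK$, and (R2) shows that $\Omega_g$ is empty for all but finitely many cosets. Each $\Omega_g$ is compact, since $e_ugW=0$ implies $e_vgW=e_ve_ugW=0$ for $v$ near $u$. Finally, $\proj(gz)$ is the unique minimum point of $\dist(\cdot,gz)$ on $\buil^0$. So this function attains a maximum on $\Omega_g\setminus\{\proj(gz)\}$ whenever that set is non-empty. The claim follows.

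Let $(u,g)\in\cS'$ attain the maximum. Apply Lemma~\ref{lem:away} with $L={}^gK$ and $w=gz$, taking $v$ so near $u$ that it is fixed by $G_{u,0+}$ and Lemma~\ref{lem:step} applies. We obtain $(v,jg)\in\cS$, where $j$ fixes both $u$ and $v$. Hence
\[
\dist(v,jgz)=\dist(v,gz)>\dist(u,gz)=\dist(u,jgz).
\]
This shows that $v\ne\proj(jgz)$, so that $(v,jg)\in\cS'$, and also that $(v,jg)$ exceeds the maximum. This is a contradiction.
\end{proof}

\section{Kim--Yu types}\label{sec:tame}

An irreducible representation is \emph{essentially tame} if it contains the representation attached to a datum, not necessarily cuspidal, in the sense of \cite[\S7]{KY17} and \cite[\S5]{LN21}. Together with Theorem~\ref{thm:noncusp}, the following proves Theorem~\ref{thm:one}. It is needed for nothing else.

\begin{proposition}\label{prop:tame}
An irreducible representation $\pi'$ of $G$ which contains some $\theta_u$ is essentially tame.
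\end{proposition}

We need only the definitions. For $u\in\buil^0$, Yu constructs a representation $\kappa_u=\kappa^0\otimes\dots\otimes\kappa^{d-1}\otimes\phi^d$ of $J_0(u)$. In $\kappa^i$, the group $\cJ^{i+1}(u)$ acts by the Heisenberg representation with central character $\hat\phi^i_u$, and $\cJ^k(u)$ acts trivially for $k>i+1$. An element $h\in J_0(u)\cap G^i$ acts by $\phi^i(h)\omega(h)$, where $\omega$ is the Weil representation of $\Sp(\cW^{i+1}(u))$. The restriction of $\kappa_u$ to $H_+(u)$ is $\theta_u$-isotypic, of dimension $[J_+(u):H_+(u)]^{1/2}$.

Let $M^0$ be the Levi subgroup of $G^0$ attached to the facet of $u$ in \cite[6.3]{MP96}, so that $M^0_{u,0}$ is a maximal parahoric subgroup with reductive quotient $\sG_u$. Let $M^i$ be the centralizer in $G^i$ of the maximal split central torus of $M^0$. Call $u$ \emph{generic} if, for $0\le i\le d$, no affine root of $G^i$ whose gradient is not a root of $M^i$ takes the value $s_{i-1}$ at $u$. These affine roots are non-constant on the facet, so generic points are dense in it \cite[3.6]{KY17}. If $u$ is generic and $\rho$ is an irreducible cuspidal representation of $\sG_u$, then $((\vec G,M^0),u,(M^0_{u,0},\rho),\vec r,\vec\phi)$ is a datum, the embeddings of buildings being those determined by $u$. The representation attached to it is $(J_0(u),\rho\otimes\kappa_u)$.

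The next lemma is the computation in Fintzen's proof of \cite[Theorem~3.1]{Fin21a}.

\begin{lemma}\label{lem:weil}
For $v$ near $u$, the restriction of $\kappa_u$ to $H_+(v)$ contains $\theta_v$.
\end{lemma}

\begin{proof}
It suffices to show that $\kappa^i$ contains $\hat\phi^i_v|_{H_+(v)}$ for each $i<d$. Work in an apartment containing $u$ and $v$, and let
\[
U=G\cap\langle U_\beta(E)_{u,s_i}\mid\beta\in\Phi^{i+1}\setminus\Phi^i,\ \beta(v-u)>0\rangle\subseteq\cJ^{i+1}(u)\cap\cR^i(v).
\]
The groups $U$ and $\cJ^{i+1}_+(v)$ have the same image $X$ in $\cW^{i+1}(u)$. It is totally isotropic, and $X^\perp$ is the image of $\cJ^{i+1}(v)$. Yu's identification of the Heisenberg group with $\cW^{i+1}(u)\times\mathbb F_p$ sends $U$ onto $X\times0$ \cite[Proposition~11.4]{Yu01}. By \cite[Theorem~2.4(b)]{Ger77}, as corrected in \cite{Fin21a}, the space $Y$ of $U$-fixed vectors in $\kappa^i$ is therefore non-zero, and the stabilizer of $X$ in $\Sp(\cW^{i+1}(u))$ acts on $Y$ by the Weil representation of $\Sp(X^\perp/X)$ times a character of order at most two.

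We check that each factor of $H_+(v)=(H_+(v)\cap G^i)\,\cJ^{i+1}_+(v)\cdots\cJ^d_+(v)$ acts on $Y$ by $\hat\phi^i_v$. The first factor is a pro-$p$ subgroup of $G^i_{v,0+}$. Since $[G^i_{v,0+},\cJ^{i+1}(v)]\subseteq\cJ^{i+1}_+(v)$, it stabilizes $X$ and acts trivially on $X^\perp/X$. As $p$ is odd, it acts on $Y$ by $\phi^i$. The second factor lies in $U\cJ^{i+1}_+(u)$. This group acts on $Y$ by $\hat\phi^i_v$, because $\hat\phi^i_v$ is trivial on $U$ and extends $\hat\phi^i_u$. On the remaining factors, both $\kappa^i$ and $\hat\phi^i_v$ are trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
As in \cite{MP96} and \cite{Fin21b}, choose $u$ with $e_u\pi'\ne0$ in a facet of the largest possible dimension. By Lemma~\ref{lem:heis} and the Stone--von Neumann theorem, $\kappa_u|_{J_+(u)}$ is the unique irreducible representation of $J_+(u)$ containing $\theta_u$. Hence $J_0(u)$ acts on $e_u\pi'$ by $\rho\otimes\kappa_u$, for some non-zero representation $\rho$ of $\sG_u$. By Lemma~\ref{lem:weil}, if $v$ is near $u$ and $\rho^{\sN_v}\ne0$, then $e_v\pi'\ne0$.

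For $v$ in the facet of $u$ we have $\sN_v=1$, so we may take $u$ to be generic. By maximality, $\rho^{\sN_v}=0$ whenever $\sP_v$ is proper. So any irreducible component $\rho_1$ of $\rho$ is cuspidal, and $\pi'$ contains $\rho_1\otimes\kappa_u$.
\end{proof}

\section{Central elements and the simple character}\label{sec:central}

We turn to Theorem~\ref{thm:two}, working only at the point $x$. Fix $0\le i<d$, and put
\[
Q=H_{s_i+},\qquad\chi=\theta|_Q,\qquad J_{s_i}=J_+\cap G_{x,s_i}.
\]
By Lemma~\ref{lem:heis}, $J_+$ normalizes $Q$ and fixes $\chi$, so it commutes with $e_\chi$.

\begin{lemma}\label{lem:scalar}
Let $\pi'$ be an irreducible representation of $G$ containing $\theta$. Then every $\zeta\in Z^i\cap H_+$ acts on $e_\chi\pi'$ by the scalar $\theta(\zeta)$.
\end{lemma}

\begin{proof}
We begin with the descent used in \cite[\S4]{Yu01}. Suppose that $a\in G^{k+1}$ intertwines $\chi$, where $i\le k<d$. Since $\cJ^{k+1}_+\subseteq Q$, formula \eqref{eq:theta} shows that $a$ intertwines $\hat\phi^k|_{\cJ^{k+1}_+}$. By (Y2), $a\in J_{s_i}bJ_{s_i}$ for some $b\in G^k$, and $b$ again intertwines $\chi$. By descending induction, every element of $G$ which intertwines $\chi$ lies in $J_{s_i}G^iJ_{s_i}$.

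As $\pi'$ is irreducible, $e_\chi\pi'$ is spanned by the vectors $e_\chi a\xi=e_\chi ae_\chi\xi$, with $a\in G$ and $\xi\in e_x\pi'$. Such a vector vanishes unless $a$ intertwines $\chi$. Since $J_{s_i}$ preserves $e_x\pi'$, we may take $a=jb$ with $j\in J_{s_i}$ and $b\in G^i$. Now $\zeta$ commutes with $b$, and $[\zeta,j]\in G_{x,s_i+}\cap\ker\theta=\ker\chi$ by Lemma~\ref{lem:heis}. Therefore
\[
\zeta\,e_\chi jb\,\xi=e_\chi[\zeta,j]\,jb\,\zeta\xi=\theta(\zeta)\,e_\chi jb\,\xi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose $\zeta\in Z^i\cap H_+$ outside $QK$. By \eqref{eq:standing} and Lemma~\ref{lem:mackey}, there is a non-zero $\xi\in e_\chi W\subseteq V$. Its components lie in the summands $gW$ with $g\in QK$. Those of $\zeta\xi$ lie in the summands with $g\in\zeta QK=Q\zeta K$, which is a different double coset. Hence $\zeta\xi-\theta(\zeta)\xi\ne0$. By Lemma~\ref{lem:quotient}, this vector survives in an irreducible quotient $\pi'$ of $V$ containing $\tau$. By Lemma~\ref{lem:scalar}, $\pi'$ does not contain $\theta$.
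\end{proof}

\section{Implications for Mackey components}\label{sec:LN}

It remains to recover the statements of \cite{LN21}. They are phrased in the extended buildings of $G$ and $G^0$, which are the products of $\buil$ and $\buil^0$ with one and the same Euclidean space. Compact subgroups act trivially on that factor, so conditions on projections, geodesics and fixed points can be read in $\buil$.

Let $(J,\lambda)$ be the $[G,\pi]_G$-type attached to our datum, and let $\lambda_0$ be an irreducible component of $\lambda|_{J_0}$. Let $K=G_z$ be the stabilizer of a point $z=g^{-1}y$ of the extended building. The Mackey components of \cite{LN21} are
\[
\tau(y,g)=\Ind_{J\cap K}^K\lambda\qquad\text{and}\qquad\tau_0(y,g)=\Ind_{J_0\cap K}^K\lambda_0.
\]

\begin{corollary}[Latham--Nevins]\label{cor:LN}
Let $\tau$ be an irreducible component of $\tau(y,g)$ or of $\tau_0(y,g)$.
\begin{enumerate}[\upshape(i)]
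\item If the image of $J_0\cap K$ in $\sG_x$ lies in a proper parabolic subgroup, then $\tau$ occurs in an irreducible, essentially tame, non-cuspidal representation of $G$.
\item The same conclusion holds if $\proj(z)\ne x$, or more generally if $G_x\cap G_z$ fixes a point $w$ with $\proj(w)\ne x$.
\item Let $0\le i<d$ and $s_{i-1}<t\le s_i$. Suppose that some point of $[x,z]$ is fixed by $H_{t+}$, but not by the filtration subgroup $Z^i_t\subseteq Z^i\cap H_t$. Then $\tau$ occurs in an irreducible representation of $G$ which is not inertially equivalent to $\pi$.
\end{enumerate}
In each case, $(K,\tau)$ is not a $[G,\pi]_G$-type.
\end{corollary}

Part (i) contains \cite[Theorem~7.1]{LN21}, and part (ii) contains Theorem~1 and Corollary~8.3 of that paper. Part (iii) is its Theorem~9.2; the weaker form announced there as Theorem~2 is the case $i=0$, $0<t\le s_0$.

\begin{proof}
The group $H_+$ acts by $\theta$ in both $\lambda$ and $\lambda_0$, so \eqref{eq:standing} holds by Frobenius reciprocity.

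(i) A parabolic subgroup meets the unipotent radical of an opposite parabolic subgroup trivially, so Theorem~\ref{thm:one} applies.

(ii) The group $J_0\cap K$ fixes $w$. Lemma~\ref{lem:away} gives a point $v\ne x$ near $x$ with $\sA(x,K)\cap\sN_v=1$. As $x$ is a vertex of $\buil^0$, the parabolic subgroup $\sP_v$ is proper, and Theorem~\ref{thm:one} applies.

(iii) Let $w$ be the given point, and let $\zeta\in Z^i_t$ move it. Suppose that $\zeta=hk$, with $h\in H_{s_i+}\subseteq H_{t+}$ and $k\in K$. Then $k=h^{-1}\zeta$ fixes both $x$ and $z$, and hence $w$. Since $h$ also fixes $w$, so does $\zeta$, which is false. Thus $\zeta\notin H_{s_i+}K$. By Theorem~\ref{thm:two}, $\tau$ occurs in an irreducible representation not containing $\theta$, whereas every unramified twist of $\pi$ contains $\theta$.
\end{proof}

\end{document}
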